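\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\inv}{\operatorname{inv}}
\newcommand{\coinv}{\operatorname{coinv}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ecc}{\operatorname{ecc}}

\title{Inversions under Cyclic Shifts\\ and the Flip Graph of Full Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cyclic shifts of a permutation may have very different numbers of inversions.
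Let $F(n)$ be the maximum, over all permutations of $n$ letters, of the number of inversions of the best shift.
It is the eccentricity of $(1,2,\dots,n)$ in the flip graph of full cycles, where a flip is a conjugation by an adjacent transposition.
In 1987, Erd\H{o}s, Linial and Moran placed $F(n)/n^2$ asymptotically between $(8-\pi)/16$ and $1/3$.
We close this gap and find the next term as well:
\[
F(n)=\frac{8-\pi}{16}\,n^2-n+o(n).
\]
This proves a conjecture of Adin, Bagno and Roichman.
We also disprove an exact formula that they suggested, and lower the leading constant in their upper bound on the diameter of the graph from $3/8$ to $77/240$.

Our approach uses differences, pivots and one-directional shifts resembling those with which Jennings computed the diameter of Yoke graphs.
We apply them in a larger space of continuous arrangements, where deleting the extreme values gives a sharp recursive inequality.
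\end{abstract}

\section{Introduction}

Moving the first entry of a permutation to its end changes its number of inversions, and it is natural to ask how low this number can be brought by such moves alone.
Let $c=(1,2,\dots,n)\in S_n$ and
\[
F(n)=\max_{w\in S_n}\ \min_{0\le k<n}\ \inv(wc^k).
\]
Erd\H{o}s, Linial and Moran \cite{ELM} raised the problem of finding $F(n)$ in 1987, and proved that
\begin{equation}\label{eq:ELM}
\frac{8-\pi}{16}\,n^2-\frac{3n}{2}\ \le\ F(n)\ \le\ \frac{n^2}{3}-\frac{3n-1}{6}.
\end{equation}
To our knowledge, neither bound has been improved since.

The number $F(n)$ is also a metric invariant of a flip graph: it is the eccentricity of $c$ in the graph $\Gamma_n$ of $n$-cycles under conjugation by adjacent transpositions.
Adin, Bagno and Roichman \cite{ABR} recently studied it in this form, under the name \emph{Coxeter cyclic sorting time}.
They obtained the bounds \eqref{eq:ELM} and showed that $\diam(\Gamma_n)\le(3n^2-4n+1)/8$.
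They conjectured that $F(n)=\frac{8-\pi}{16}n^2+O(n)$ \cite[Conjecture 7.1]{ABR}.
On the basis of computations for $n\le12$, they further suggested that $F(n)$ always equals the number of inversions of a certain greedy permutation, which we denote by $w^{(0)}$.
(Swapping adjacent positions on a circle, rather than consecutive values, gives a different graph; see \cite{AAR}.)

\subsection{Main Results}

We determine the first two terms of $F(n)$, proving the conjecture and refuting the exact formula (see Theorem \ref{thm:ecc}):

\begin{theorem*}
\leavevmode
\begin{enumerate}
\item $F(n)\le\frac{8-\pi}{16}n^2-\frac n2+\frac14$ for every $n\ge1$.
\item $F(n)=\frac{8-\pi}{16}n^2-n+o(n)$.
\item The difference $F(n)-\inv(w^{(0)})$ is $o(n)$, but it is unbounded. It is positive for $n=18$.
\end{enumerate}
\end{theorem*}

We also improve the upper bound on the diameter (see Theorem \ref{thm:diam}):

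\begin{theorem*}
$\diam(\Gamma_n)\le\frac{77}{240}n^2$ for every $n\ge1$.
\end{theorem*}

Thus $\diam(\Gamma_n)/n^2$ lies asymptotically between $0.3036$ and $0.3209$.
We do not determine its limit.

Our method resembles Jennings' computation of the diameter of Yoke graphs \cite[Chapter 5]{Jen}.
There, a pair of vertices is replaced by its difference, which lives in a larger graph.
A geodesic is cut at a \emph{pivot}, read off from the partial sums of the difference, and all the units that cross a given site move in one direction.
We take three analogous steps, with the pair of vertices replaced by two sets of positions: those of the highest values and those of the lowest values.
The pivot is chosen as in the classical cycle lemma \cite{DM}.
No result of \cite{Jen} is needed in the proofs.

\subsection{The Structure of the Paper}

Section \ref{sec:background} collects notation and known facts.
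Section \ref{sec:arrangements} introduces \emph{arrangements}, a continuous enlargement of the set of permutations that are best among their shifts.
In Section \ref{sec:ecc} we find the minimal cost of an arrangement and deduce the results on $F(n)$.
Section \ref{sec:diam}, which uses only Section \ref{sec:background}, treats the diameter.

\section{Mathematical Background}\label{sec:background}

\subsection{Permutations and Cyclic Shifts}

We write $w=[w_1,\dots,w_n]\in S_n$ in one-line notation and compose from right to left, so that $wc=[w_2,\dots,w_n,w_1]$.
A pair $i<k$ is an \textbf{inversion} of $w$ if $w_i>w_k$, and a \textbf{coinversion} otherwise.
Their numbers satisfy $\inv(w)+\coinv(w)=\binom n2$.

The \textbf{centered value} of entry $i$ is $y_i=w_i-\frac{n+1}2$.
The entry is called \textbf{positive}, \textbf{zero} or \textbf{negative} according to the sign of $y_i$.
A zero entry exists only for odd $n$.
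Put $\sigma_k(w)=y_1+\dots+y_k$.
Following \cite{ABR}, we call $w$ \textbf{heavy tailed} if $\sigma_k(w)\le0$ for all $k$.

\begin{observation}[{\cite[Lemma 5.2]{ABR}}]\label{obs:heavy}
For $0\le k\le n$ we have $\inv(wc^k)=\inv(w)-2\sigma_k(w)$. Consequently,
\[
F(n)=\binom n2-\min\{\coinv(w):w\in S_n\text{ is heavy tailed}\}.
\]
\end{observation}
\begin{proof}
Moving $w_1$ to the end destroys $w_1-1$ inversions and creates $n-w_1$, a net change of $-2y_1$.
Iterating gives the first formula.
Hence $w$ has the fewest inversions among its shifts exactly when it is heavy tailed.
\end{proof}

\subsection{The Flip Graph of Full Cycles}

The \textbf{eccentricity} $\ecc(x)$ of a vertex $x$ in a finite connected graph is the largest distance from $x$ to a vertex.
The \textbf{diameter} is the largest eccentricity.
The vertices of $\Gamma_n$ are the $n$-cycles in $S_n$.
Two of them are adjacent if one is the conjugate of the other by a transposition $(i,i+1)$ with $1\le i<n$.

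\begin{observation}[{\cite[Lemma 3.3]{ABR}}]\label{obs:dist}
For $u,v\in S_n$, the distance between $ucu^{-1}$ and $vcv^{-1}$ in $\Gamma_n$ is $\min_k\inv(vc^ku^{-1})$.
In particular, $\ecc_{\Gamma_n}(c)=F(n)$.
\end{observation}
\begin{proof}
The centralizer of $c$ is $\langle c\rangle$, so the permutations that conjugate the first cycle to the second are the $vc^ku^{-1}$.
The length of a permutation as a word in adjacent transpositions is its number of inversions.
\end{proof}

\subsection{Lattice Points and Equidistribution}

The next two classical facts are needed only for the linear term of $F(n)$.

\begin{fact}[Sierpi\'nski; see \cite{Kr}]\label{fac:circle}
The open disc of radius $R$ about the origin contains $\pi R^2+O(R^{2/3})$ points of $\mathbb Z^2$.
\end{fact}

The same estimate holds for $(\mathbb Z+\frac12)^2$.
Indeed, $\mathbb Z^2\cup(\mathbb Z+\frac12)^2$ is a rotated copy of $2^{-1/2}\mathbb Z^2$, so we may subtract two instances of Fact \ref{fac:circle}.

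\begin{fact}[Weyl; see \cite{KN}]\label{fac:weyl}
Let $\phi$ be continuous and $1$-periodic, and let $\lambda$ be irrational.
Then $\frac1L\sum_{k=1}^L\phi(\theta+k\lambda)\to\int_0^1\phi$ as $L\to\infty$, uniformly in $\theta$.
\end{fact}

\section{Arrangements}\label{sec:arrangements}

A heavy-tailed permutation can be pictured on two parallel tracks.
The positive entries are laid out on one track and the negative entries on the other, each with length proportional to $|y_i|$.
In this section we define a continuous version of this picture.
The length (Lebesgue measure) of a set $Z\subseteq\mathbb R$ is denoted by $|Z|$.
We ignore the values of a function at finitely many points.

\subsection{Basic Definitions}

\begin{definition}[\textsc{Arrangement}]
Let $R>0$.
An \textbf{$R$-profile} is a function $a:[0,R^2/2)\to(0,R]$, made of finitely many monotone pieces, such that
\[
|\{t:a(t)\le x\}|=x^2/2\qquad(0\le x\le R).
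\]
An \textbf{$R$-arrangement} is an ordered pair $(a,b)$ of $R$-profiles.
\end{definition}

For every profile $a$ and every non-negative measurable function $\phi$,
\begin{equation}\label{eq:law}
\int_0^{R^2/2}\phi(a(t))\,dt=\int_0^R\phi(x)\,x\,dx.
\end{equation}
At each \textbf{position} $t$, an arrangement has a \textbf{positive point} of value $a(t)$ and a \textbf{negative point} of value $-b(t)$.
We give these points the \textbf{weights} $dt/a(t)$ and $dt/b(t)$, and denote the resulting measure on points by $\mu$.
By \eqref{eq:law}, the image of $\mu$ under the value map is Lebesgue measure on $[-R,R]$.

\begin{definition}[\textsc{Cost}]
An ordered pair of points is \textbf{rising} if the first point has both the smaller position and the smaller value.
The \textbf{cost} $E(a,b)$ is the $\mu\otimes\mu$-measure of the set of rising pairs:
\[
E(a,b)=\iint_{s<t}\left(\frac{\mathbf 1[a(s)<a(t)]}{a(s)a(t)}+\frac{\mathbf 1[b(s)>b(t)]}{b(s)b(t)}+\frac1{b(s)a(t)}\right)ds\,dt.
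\]
\end{definition}

Note that $0\le E(a,b)\le 2R^2$.

\subsection{Important Examples of Arrangements}

\begin{example}[\textsc{The standard arrangement}]\label{ex:standard}
Let $a(t)=\sqrt{R^2-2t}$ and $b(t)=\sqrt{2t}$.
No two points of the same sign form a rising pair.
The point of value $-y$ precedes the point of value $x$ exactly when $x^2+y^2<R^2$.
Hence the cost is $\pi R^2/4$.
\end{example}

\begin{example}[\textsc{The arrangement of a permutation}]\label{ex:perm}
Let $w\in S_n$ and $r=n/2$.
Assign to entry $i$ the values between $(y_i-\frac12)/r$ and $(y_i+\frac12)/r$.
These ranges tile $[-1,1]$.
The range of the zero entry, if there is one, is split into a positive half and a negative half.

A range whose absolute values run from $x_1$ to $x_2$ is laid out on an interval of length $(x_2^2-x_1^2)/2$.
We use the function $\sqrt{x_2^2-2t}$ if the values are positive and $\sqrt{x_1^2+2t}$ if they are negative, where $t$ is measured from the left end.
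In both cases the values of the points decrease along the interval.
Concatenating the positive pieces in the order of $w$ gives a $1$-profile $a$, and concatenating the negative pieces gives a $1$-profile $b$.

A nonzero entry occupies an interval of length $|y_i|/r^2$ in one profile.
The zero entry occupies an interval of length $1/(8r^2)$ in each profile.
Every entry has weight $1/r$.
\end{example}

The cost of this arrangement is a smoothed count of coinversions.
We record the effect of the smoothing, since it accounts for part of the linear term of $F(n)$.

\begin{definition}[\textsc{Rounding excess}]\label{def:excess}
In Example \ref{ex:perm}, let $I_1,\dots,I_m$ be the intervals of the $m=\lfloor n/2\rfloor$ positive entries, from left to right, and let $t_j$ be the right end of $I_j$.
Let $N(t)$ be $r$ times the weight of the points that belong to negative entries and have position less than $t$.
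Put
\[
X_j=\lceil N(t_j)\rceil-r\int_{I_j}N(t)\,\frac{dt}{a(t)},\qquad X(w)=\sum_{j=1}^mX_j.
\]
\end{definition}

Since $N$ is non-decreasing and $r\int_{I_j}dt/a(t)=1$, every $X_j$ is non-negative.

\begin{lemma}\label{lem:perm}
Let $w\in S_n$ be heavy tailed, with arrangement $(a,b)$. Then
\[
\coinv(w)\ge r^2E(a,b)-\tfrac14+X(w).
\]
\end{lemma}
\begin{proof}
For entries $i,k$ with $y_i<y_k$, let $e_{ik}\in[0,1]$ be $r^2$ times the measure of the rising pairs formed by a point of $i$ and a point of $k$.
Rising pairs within one entry occur only between the two halves of the zero entry, and have measure at most $1/(4r^2)$.
Therefore $r^2E(a,b)\le\frac14+\sum e_{ik}$.

Let $A_k$ and $B_k$ be the total lengths occupied by the first $k$ entries in $a$ and in $b$.
Then $A_k-B_k=\sigma_k(w)/r^2\le0$.
Suppose that $k<i$ and $y_k>y_i$.
Within each profile, the interval of $k$ precedes that of $i$.
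Moreover, an interval of $k$ in $a$ ends at $A_k$, while an interval of $i$ in $b$ starts at $B_{i-1}\ge B_k\ge A_k$.
It is impossible for $k$ to have negative points while $i$ has positive points.
Thus $e_{ik}=0$ for every inversion, and
\[
\coinv(w)-\sum e_{ik}=\sum_{i<k,\ y_i<y_k}(1-e_{ik}).
\]
All the terms on the right are non-negative.

Let $k$ be the $j$th positive entry.
There are $\lceil N(t_j)\rceil$ negative entries whose intervals start before $t_j=A_k$, and by the previous paragraph all of them precede $k$ in $w$.
The sum of $e_{ik}$ over all negative entries $i$ is $r\int_{I_j}N(t)\,dt/a(t)$.
Hence the terms with this $k$ and a negative entry $i$ add up to at least $X_j$.
\end{proof}

\subsection{Group Actions on Arrangements}

Extend profiles periodically to $\mathbb R$.
The \textbf{rotation} of $(a,b)$ by $u$ is $(a(\cdot+u),b(\cdot+u))$.
Its \textbf{dilation} by $\lambda>0$ is the $\lambda R$-arrangement $(\lambda a(\cdot/\lambda^2),\lambda b(\cdot/\lambda^2))$.

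\begin{lemma}\label{lem:actions}
Rotations preserve the cost, and dilation by $\lambda$ multiplies it by $\lambda^2$.
\end{lemma}
\begin{proof}
Dilation multiplies all weights by $\lambda$, which proves the second claim.

Let $0<u<R^2/2$, and let $U$ be the set of points with position less than $u$.
Rotation by $u$ moves $U$ from the beginning to the end.
The cost therefore changes by the integral of $\operatorname{sgn}(y-z)$, where $y$ is the value of a point in $U$ and $z$ is the value of a point outside $U$.
By antisymmetry, we may let the second point range over all points.
Since $\int_{-R}^R\operatorname{sgn}(y-z)\,dz=2y$, the change is
\[
\int_U2y\,d\mu=2\int_0^u\left(\frac{a(t)}{a(t)}-\frac{b(t)}{b(t)}\right)dt=0.\qedhere
\]
\end{proof}

\section{The Eccentricity of $c$ in $\Gamma_n$}\label{sec:ecc}

This section is devoted to the following theorem.
The permutation $w^{(0)}$ is described in Definition \ref{def:candidates}.

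\begin{theorem}\label{thm:ecc}
The eccentricity $F(n)$ of $c$ in $\Gamma_n$ has the following properties.
\begin{enumerate}
\item $F(n)\le\frac{8-\pi}{16}n^2-\frac n2+\frac14$ for every $n\ge1$.
\item $F(n)=\frac{8-\pi}{16}n^2-n+o(n)$.
\item The difference $F(n)-\inv(w^{(0)})$ is $o(n)$, but it is unbounded. It is positive for $n=18$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1 is Corollary \ref{cor:upper}.
Part 2 follows from Lemma \ref{lem:greedy} and Corollary \ref{cor:linear}.
Part 3 follows from Part 2, Lemmas \ref{lem:greedy} and \ref{lem:unbounded}, and Example \ref{ex:18}.
\end{proof}

\subsection{Pivots and the Shift Direction Lemma}

Fix a $1$-arrangement $(a,b)$ and a number $0<\ell<\frac12$, and put $\rho=\sqrt{1-2\ell}$.
The positions of the extreme values form the two sets
\[
P=\{t:a(t)>\rho\},\qquad Q=\{t:b(t)>\rho\}.
\]
Each is a finite union of intervals of total length $\ell$.
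Their complements in $[0,\frac12)$ are denoted by $P^c$ and $Q^c$.

\begin{definition}[\textsc{Pivot}]
The \textbf{difference function} of $P$ and $Q$ is
\[
D(t)=\int_0^t(\mathbf 1_P-\mathbf 1_Q).
\]
A \textbf{pivot} is a position at which $D$ attains its minimum.
\end{definition}

The function $D$ is continuous and $D(0)=D(\frac12)=0$, so it extends periodically and pivots exist.
Rotation by $u$ replaces $D$ with $D(\cdot+u)-D(u)$.
Hence, by Lemma \ref{lem:actions}, we can make $0$ a pivot without changing the cost.
When $0$ is a pivot, $0\le D\le\ell$.

\begin{definition}[\textsc{Truncation}]
Delete $P$ from the domain of $a$ and $Q$ from the domain of $b$, and close up the gaps.
The result is a $\rho$-arrangement $(a',b')$, called the \textbf{truncation} of $(a,b)$.
A surviving positive point moves from $t$ to $\alpha(t)=|P^c\cap[0,t]|$, and a surviving negative point moves from $s$ to $\beta(s)=|Q^c\cap[0,s]|$.
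Put
\[
W=\{(s,t)\in Q^c\times P^c:\ s<t\text{ and }\beta(s)\ge\alpha(t)\}.
\]
\end{definition}

Thus $W$ describes the pairs of a negative point and a positive point that survive the truncation but cease to be rising.
Note that $\beta-\alpha=D$.

\begin{lemma}[\textsc{Shift Direction Lemma}]\label{lem:shift}
Assume that $0$ is a pivot.
\begin{enumerate}
\item Truncation creates no rising pairs: if $\beta(s)<\alpha(t)$, then $s<t$.
\item For $s\in Q^c$, the set $\{t:(s,t)\in W\}$ has length $D(s)$.
For $t\in P^c$, the set $\{s:(s,t)\in W\}$ has length $D(t)$.
\item If $s\in Q^c$, $t\in P^c$ and $0<t-s\le D(s)$, then $(s,t)\in W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $\alpha$ and $\beta$ are non-decreasing, and $\alpha\le\beta$ because $D\ge0$.
If $\beta(s)<\alpha(t)$, then $\beta(s)<\beta(t)$ and so $s<t$.
Points of the same sign keep their order.
This proves Part 1.

The map $\alpha$ carries length on $P^c$ to length on $[0,\rho^2/2]$, and $\beta$ does the same for $Q^c$.
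For fixed $s$, the set $\{t\in P^c:\alpha(t)\le\beta(s)\}$ has length $\beta(s)$.
It contains $\{t\in P^c:t\le s\}$, which has length $\alpha(s)$, and the difference of these two sets is $\{t:(s,t)\in W\}$.
For fixed $t$, the set $\{s\in Q^c:s<t\}$ has length $\beta(t)$.
It contains $\{s\in Q^c:\beta(s)<\alpha(t)\}$, which has length $\alpha(t)$, and the difference is $\{s:(s,t)\in W\}$.
This proves Part 2.

In Part 3, $\alpha(t)\le\alpha(s)+(t-s)\le\alpha(s)+D(s)=\beta(s)$.
\end{proof}

\subsection{Computation of the Minimal Cost}

Truncation lowers the cost in two ways: some surviving pairs cease to be rising, and some rising pairs lose a point.
The first saving is governed by $D$ and the second by $\ell-D$.
The next fact bounds both by the same function, so that $D$ cancels.

\begin{fact}\label{fac:psi}
Let $\psi(x)=\sqrt{1-x^2}/x$. For $0<x,y\le1$,
\[
\frac1{xy}\ge\psi(x)+\psi(y)+\frac12(x^2+y^2-1)^2
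\qquad\text{and}\qquad
\frac1x\ge\psi(x)+\frac x2.
\]
\end{fact}
\begin{proof}
Write $x=\sin\xi$ and $y=\sin\eta$ with $0<\xi,\eta\le\pi/2$. Then
\[
\frac1{xy}-\psi(x)-\psi(y)=\frac{1-\sin(\xi+\eta)}{xy}\ge1-\sin(\xi+\eta)\ge\frac12\cos^2(\xi+\eta),
\]
and $x^2+y^2-1=-\cos(\xi+\eta)\cos(\xi-\eta)$.
The second inequality is $\sqrt{1-x^2}\le1-x^2/2$.
\end{proof}

\begin{lemma}\label{lem:trunc}
Assume that $0$ is a pivot, and put
\[
\Delta=\frac12\iint_W\bigl(a(t)^2+b(s)^2-1\bigr)^2ds\,dt+\frac12\int_{Q^c}(\ell-D(s))\,b(s)\,ds\ \ge0.
\]
Then
\[
E(a,b)-E(a',b')\ge\frac\pi2\,\ell-(2\ell)^{5/2}+\Delta.
\]
\end{lemma}
\begin{proof}
By Part 1 of Lemma \ref{lem:shift}, the pairs of surviving points contribute exactly $\iint_Wds\,dt/(b(s)a(t))$ to the left-hand side.

A surviving point at position $t$, of either sign, forms a rising pair with every deleted positive point to its right and with every deleted negative point to its left.
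Since $a,b\le1$, these deleted points have total weight at least
\[
|P\cap(t,\tfrac12)|+|Q\cap[0,t)|=\ell-D(t).
\]
Pairs of deleted points contribute a non-negative amount. Therefore
\[
E(a,b)-E(a',b')\ge\iint_W\frac{ds\,dt}{b(s)a(t)}+\int_{P^c}\frac{\ell-D(t)}{a(t)}\,dt+\int_{Q^c}\frac{\ell-D(s)}{b(s)}\,ds.
\]
Apply Fact \ref{fac:psi} to the three integrands.
By Part 2 of Lemma \ref{lem:shift},
\[
\iint_W\bigl(\psi(a(t))+\psi(b(s))\bigr)ds\,dt=\int_{P^c}D(t)\psi(a(t))\,dt+\int_{Q^c}D(s)\psi(b(s))\,ds.
\]
The terms $D\psi$ cancel, and by \eqref{eq:law},
\[
E(a,b)-E(a',b')\ge\ell\int_{P^c}\psi(a(t))\,dt+\ell\int_{Q^c}\psi(b(s))\,ds+\Delta
=2\ell\int_0^\rho\sqrt{1-x^2}\,dx+\Delta.
\]
Finally, $\int_0^1\sqrt{1-x^2}\,dx=\pi/4$ and $\int_\rho^1\sqrt{1-x^2}\,dx\le(1-\rho)\sqrt{2\ell}\le(2\ell)^{3/2}$.
\end{proof}

\begin{proposition}\label{prop:min}
The minimal cost of an $R$-arrangement is $\pi R^2/4$.
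\end{proposition}
\begin{proof}
Let $\kappa$ be the infimum of the costs of $1$-arrangements.
By Lemma \ref{lem:actions}, the infimum for $R$-arrangements is $\kappa R^2$.
Fix $\ell$.
Given any $1$-arrangement, rotate it so that $0$ is a pivot and apply Lemma \ref{lem:trunc}.
Its cost is at least $\kappa(1-2\ell)+\frac\pi2\ell-(2\ell)^{5/2}$.
Hence $\kappa$ itself is at least this number, that is,
\[
\kappa\ge\frac\pi4-(2\ell)^{3/2}.
\]
Letting $\ell\to0$ gives $\kappa\ge\pi/4$.
Example \ref{ex:standard} attains this value.
\end{proof}

\begin{corollary}\label{cor:upper}
Every heavy-tailed $w\in S_n$ satisfies $\coinv(w)\ge\frac\pi{16}n^2-\frac14+X(w)$.
In particular, $F(n)\le\frac{8-\pi}{16}n^2-\frac n2+\frac14$.
\end{corollary}
\begin{proof}
Combine Lemma \ref{lem:perm}, Proposition \ref{prop:min} and Observation \ref{obs:heavy}, and recall that $X(w)\ge0$.
\end{proof}

Together with the lower bound in \eqref{eq:ELM}, this already proves the conjecture of \cite{ABR}.
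Substituting $E(a',b')\ge\frac\pi4(1-2\ell)$ in Lemma \ref{lem:trunc} also gives the following stability estimate.

\begin{corollary}\label{cor:stab}
If $0$ is a pivot, then $\Delta\le E(a,b)-\frac\pi4+(2\ell)^{5/2}$.
\end{corollary}

\subsection{Candidates for an Eccentric Vertex}

Let $m=\lfloor n/2\rfloor$ and $r=n/2$.
We call the $m$ positive entries \textbf{large} and the other $n-m$ entries \textbf{small}.

\begin{definition}[$w^{(k)}$]\label{def:candidates}
For an integer $k\ge0$, let $w^{(k)}\in S_n$ be the following permutation.
The large entries appear in decreasing order, and so do the small entries.
Each large entry, starting with $n$, is placed as far to the left as possible, subject to $2\sigma_i(w^{(k)})\le k$ for all $i$.
\end{definition}

The permutation $w^{(0)}$ is the one denoted by $\pi_0$ in \cite{ABR}.
By Observation \ref{obs:heavy},
\begin{equation}\label{eq:slack}
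F(n)\ge\inv(w^{(k)})-k.
\end{equation}
Consider a prefix that contains the first $i$ small entries and all but the last $j$ large entries.
Twice the sum of its centered values is
\[
\Phi(i,j)=
\begin{cases}
r^2-i^2-j^2&\text{if $n$ is even},\\[2pt]
r^2+\frac14-(i-\frac12)^2-(j+\frac12)^2&\text{if $n$ is odd}.
\end{cases}
\]
On non-negative integers this is non-increasing in each variable, and $\Phi(n-m,j)\le0$.
The large entry that is followed by $j$ other large entries is placed after the least number $i$ of small entries with $\Phi(i,j)\le k$.
Every coinversion consists of a small entry followed by a large one, and so
\begin{equation}\label{eq:count}
\coinv(w^{(k)})=\#\{(i,j)\in\mathbb Z^2:\ i,j\ge0,\ \Phi(i,j)>k\}.
\end{equation}
(The inequality $\Phi(i,j)>k$ forces $i<n-m$ and $j<m$.)

\begin{lemma}\label{lem:greedy}
$\coinv(w^{(0)})=\frac\pi{16}n^2+\frac n2+O(n^{2/3})$. Hence
\[
F(n)\ge\inv(w^{(0)})=\frac{8-\pi}{16}n^2-n+O(n^{2/3}).
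\]
\end{lemma}
\begin{proof}
In \eqref{eq:count}, the pairs with $i=0$ contribute $m$.
If $n$ is even, the other pairs make up a quarter of the nonzero points of $\mathbb Z^2$ in the open disc of radius $r$.
If $n$ is odd, they correspond to a quarter of the points of $(\mathbb Z+\frac12)^2$ in the open disc of radius $(r^2+\frac14)^{1/2}$.
Now apply Fact \ref{fac:circle} and the remark following it.
\end{proof}

\begin{lemma}\label{lem:unbounded}
Let $e\ge1$, $h=5^e$ and $n=4h^2+2$. Then $F(n)\ge\inv(w^{(0)})+2e$.
\end{lemma}
\begin{proof}
By \eqref{eq:slack} and \eqref{eq:count}, for every even $n=2m$,
\begin{equation}\label{eq:gain}
F(n)-\inv(w^{(0)})\ge\#\{(i,j)\in\mathbb Z^2:\ i,j\ge0,\ i^2+j^2=m^2-1\}-1.
\end{equation}
Here $m=2h^2+1$, so $m^2-1=4h^2(h^2+1)$.
The Gaussian integers $2(h+\mathrm i)(2+\mathrm i)^k(2-\mathrm i)^{2e-k}$, for $0\le k\le2e$, all have this norm.
By unique factorization, no two of them are associates.
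Each has an associate in the closed first quadrant, so the set in \eqref{eq:gain} has at least $2e+1$ elements.
\end{proof}

\begin{example}\label{ex:18}
Let $n=18$.
By \eqref{eq:count}, $\inv(w^{(0)})=153-71=82$.
Since $9^2-1=4^2+8^2=8^2+4^2$, inequality \eqref{eq:gain} gives $F(18)\ge83$.
Explicitly,
\[
[5,4,17,3,16,2,15,14,1,13,12,11,10,9,8,7,6,18]
\]
is a heavy-tailed shift of $w^{(1)}$ with $83$ inversions.
\end{example}

\subsection{The Linear Term}

It remains to show that an extremal permutation has rounding excess at least $n/2-o(n)$.
We first prove that a nearly optimal arrangement is almost constant on most short windows.
Then we show that the rounding errors in such a window are equidistributed.

\begin{lemma}\label{lem:local}
Let $(a,b)=(a_n,b_n)$ be a sequence of $1$-arrangements with $E(a,b)=\frac\pi4+O(1/n)$.
Then, as $n\to\infty$ and uniformly for $|v|\le\frac12n^{-1/2}$,
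\[
\int_0^{1/2}\left|\frac1{a(t+v)}-\frac1{a(t)}\right|dt\to0,
\qquad
\int_0^{1/2}\left|\frac1{b(t+v)}-\frac1{\sqrt{1-a(t)^2}}\right|dt\to0.
\]
\end{lemma}
\begin{proof}
Let $\ell=n^{-1/2}$.
The integrals are invariant under rotation, so we may assume that $0$ is a pivot.
By Corollary \ref{cor:stab}, $\Delta=o(\ell)$.
For every $\varepsilon\in(0,1)$, the set where $b\le\varepsilon$ has length $\varepsilon^2/2$, and therefore
\[
\int_0^{1/2}(\ell-D(s))\,ds\le\frac{2\Delta}{\varepsilon}+\frac{\ell\varepsilon^2}2+\ell^2.
\]
Since $\varepsilon$ is arbitrary, the left-hand side is $o(\ell)$.

Let $(s,u)\in[0,\frac12)\times(0,\ell)$.
By Part 3 of Lemma \ref{lem:shift}, $(s,s+u)\in W$ unless $u>D(s)$, $s\in Q$, $s+u\in P$ or $s+u\ge\frac12$.
These exceptional pairs have total area $o(\ell)$.
Put $f=a^2$ and $g=1-b^2$, and let
\[
h(u)=\|f(\cdot+u)-g\|,\qquad\omega(u)=\|f(\cdot+u)-f\|,
\]
where the norm is that of $L^2[0,\frac12)$.
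Since $f$ and $g$ take values in $[0,1]$, we get $\int_0^\ell h(u)^2du\le2\Delta+o(\ell)=o(\ell)$.
By the Cauchy--Schwarz inequality,
\[
\eta:=\frac1\ell\int_0^\ell h(u)\,du\to0.
\]

For all $u$ and $v$ we have $\omega(-v)=\omega(v)\le h(u)+h(u+v)$.
Taking $0\le v\le\ell/2$ and averaging over $u\in[0,\ell/2]$ shows that $\omega(v)\le4\eta$ whenever $|v|\le\ell/2$.
Choose $u\in[0,\ell/2]$ with $h(u)\le2\eta$.
Then $h(v)\le\omega(v)+\omega(u)+h(u)\le10\eta$ whenever $|v|\le\ell/2$.
For such $v$ we have proved that
\[
\|a(\cdot+v)^2-a^2\|\le4\eta,\qquad\|b(\cdot+v)^2-(1-a^2)\|=h(-v)\le10\eta.
\]

It remains to apply the map $z\mapsto z^{-1/2}$ to the four functions in this display.
Each of them is at most $z$ on a set of length $z/2$, for every $z\in[0,1]$.
Hence replacing $z^{-1/2}$ by the Lipschitz map $\max(z,\varepsilon)^{-1/2}$ changes each result by at most $\sqrt\varepsilon$ in $L^1$.
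Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:round}
Let $w\in S_n$ run through a sequence of heavy-tailed permutations with $\coinv(w)\le\frac\pi{16}n^2+O(n)$.
Then $X(w)\ge\frac n2-o(n)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:perm} and Proposition \ref{prop:min}, the arrangement $(a,b)$ of $w$ satisfies the hypothesis of Lemma \ref{lem:local}.
Fix an integer $L\ge1$ and a continuous $1$-periodic function $\phi$ with $0\le\phi(z)\le\lceil z\rceil-z$.

Choose a random position $\tau\in[0,\frac12)$ with probability density $1/a$.
By \eqref{eq:law}, $x=a(\tau)$ is uniform on $(0,1)$, and $\tau$ falls in any given set of length $z$ with probability at most $\sqrt{2z}$.
Put $\lambda=x/\sqrt{1-x^2}$.
The distribution of $\lambda$ does not depend on $n$, it has no atoms, and $\mathbb E\lambda=1$.

For $0\le u\le L+1$, let
\[
A(u)=r\int_\tau^{\tau+u/r}\frac{dt}{a(t)},\qquad B(u)=r\int_\tau^{\tau+u/r}\frac{dt}{b(t)}.
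\]
Then
\[
\sup_u\left|A(u)-\frac ux\right|\le\int_0^{L+1}\left|\frac1{a(\tau+u/r)}-\frac1{a(\tau)}\right|du.
\]
By Lemma \ref{lem:local}, the integral of the right-hand side with respect to $d\tau$ tends to $0$.
Hence the left-hand side exceeds any fixed positive number only on a set of positions of length $o(1)$, and so it tends to $0$ in probability.
In the same way, $\sup_u|B(u)-u/\sqrt{1-x^2}|\to0$ in probability.
Consequently,
\begin{equation}\label{eq:line}
\sup_u|B(u)-\lambda A(u)|\to0\quad\text{in probability.}
\end{equation}

Let $G$ be the event that the window $[\tau,\tau+(L+1)/r]$ lies in $[0,\frac12)$ and meets no interval of the zero entry.
Its probability tends to $1$.
Assume that $G$ occurs and that $\tau\in I_j$.
Every interval $I_k$ has length at most $1/r$, so the window contains $I_{j+1},\dots,I_{j+L}$.
On the window, $N(\tau+u/r)=N(\tau)+B(u)$ and $dA=r\,dt/a(t)$.
In particular, $A$ increases by exactly $1$ across each of these intervals.
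By \eqref{eq:line}, there is a real number $\theta$, depending on $\tau$, such that for $1\le k\le L$,
\[
N(t_{j+k})=\theta+k\lambda+o(1),\qquad
r\int_{I_{j+k}}N(t)\frac{dt}{a(t)}=\theta+\bigl(k-\tfrac12\bigr)\lambda+o(1).
\]
Here and in the next display, $o(1)$ denotes a term that tends to $0$ in probability.
Since $\phi$ is uniformly continuous, it follows that
\[
X_{j+k}=\lceil N(t_{j+k})\rceil-N(t_{j+k})+\frac\lambda2+o(1)\ge\phi(\theta+k\lambda)+\frac\lambda2+o(1).
\]

Let $Y=\frac1L\sum_{k=1}^LX_{j+k}$ on $G$, and let $Y=0$ otherwise. Put
\[
Z_L=\frac\lambda2+\min_{\theta\in\mathbb R}\frac1L\sum_{k=1}^L\phi(\theta+k\lambda).
\]
We have shown that $\max(Z_L-Y,0)\to0$ in probability.
This variable is bounded by $Z_L$, which is integrable and whose distribution does not depend on $n$.
Therefore $\liminf_n\mathbb EY\ge\mathbb EZ_L$.
On the other hand, each $I_j$ contains $\tau$ with probability $1/r$, so $\mathbb EY\le X(w)/r$.

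Almost surely $\lambda$ is irrational.
By Fact \ref{fac:weyl} and bounded convergence, $\mathbb EZ_L\to\frac12+\int_0^1\phi$ as $L\to\infty$.
Since $\int_0^1\phi$ can be taken arbitrarily close to $\frac12$, we conclude that $\liminf_nX(w)/r\ge1$.
\end{proof}

\begin{corollary}\label{cor:linear}
$F(n)\le\frac{8-\pi}{16}n^2-n+o(n)$.
\end{corollary}
\begin{proof}
Let $w\in S_n$ be a heavy-tailed permutation with the fewest coinversions.
By Lemma \ref{lem:greedy}, it satisfies the hypothesis of Lemma \ref{lem:round}.
By Corollary \ref{cor:upper}, $\coinv(w)\ge\frac\pi{16}n^2+\frac n2-o(n)$.
Now apply Observation \ref{obs:heavy}.
\end{proof}

\section{The Diameter of $\Gamma_n$}\label{sec:diam}

The graph $\Gamma_n$ is not vertex transitive in general, and its diameter can exceed $F(n)$.
For example, $\diam(\Gamma_5)=5$ and $F(5)=4$ \cite{ABR}.
In this section we prove the following bound.

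\begin{theorem}\label{thm:diam}
For every $n\ge1$,
\[
\diam(\Gamma_n)\le\frac{77}{240}n^2-\frac{9}{20}n+\frac{11}{60}\le\frac{77}{240}n^2.
\]
\end{theorem}
\begin{proof}
Combine Observation \ref{obs:latin} with Lemma \ref{lem:latin}.
\end{proof}

\subsection{From Pairs of Cycles to Their Differences}

Observation \ref{obs:dist} replaces a pair of cycles by a set of $n$ differences $vc^ku^{-1}$, whose distances from the identity are measured in the Cayley graph of $S_n$.
As in \cite[Section 6]{ABR}, we use only one property of this set.
Call $\mathcal L\subseteq S_n$ \textbf{Latin} if, for all $i$ and $j$, exactly one $w\in\mathcal L$ has $w_i=j$.

\begin{observation}\label{obs:latin}
If every Latin subset of $S_n$ contains a permutation with at least $J_0$ inversions, then $\diam(\Gamma_n)\le\binom n2-J_0$.
\end{observation}
\begin{proof}
Let $u,v\in S_n$ and $z=[n,\dots,2,1]$.
The set $\{zvc^ku^{-1}:0\le k<n\}$ is Latin, and left multiplication by $z$ interchanges inversions and coinversions.
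Now apply Observation \ref{obs:dist}.
\end{proof}

\subsection{Reversed Triples}

For $w\in S_n$, put $\delta_i=w_i-i$.
A triple of indices is \textbf{reversed} if it contains an odd number of inversions, that is, if its pattern is $132$, $213$ or $321$.
Let $T(w)$ be the number of reversed triples.
The next identity underlies Daniels' inequality \cite{Dan}; the statistic $T$ appears in \cite{ABR} as the cyclic weighted inversion number.

\begin{fact}\label{fac:daniels}
$n\inv(w)=\sum_i\delta_i^2+T(w)$.
\end{fact}
\begin{proof}
For $i<j$, let $x_{ij}$ be $1$ if $(i,j)$ is an inversion and $0$ otherwise.
For $i<j<k$, the number $x_{ij}+x_{jk}-x_{ik}$ is $1$ if the triple is reversed and $0$ otherwise.
Summing over all triples gives $T(w)=\sum_{i<j}x_{ij}\,(n-2(j-i))$.
Since $\delta_i=\sum_{j>i}x_{ij}-\sum_{j<i}x_{ji}$, we have $\sum_{i<j}x_{ij}(j-i)=-\sum_ii\delta_i$.
Finally, $\sum_i(i+\delta_i)^2=\sum_ii^2$ gives $-2\sum_ii\delta_i=\sum_i\delta_i^2$.
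\end{proof}

We now show that an entry with a large displacement forces either many inversions or many reversed triples.
Charging errors to the bad triples through a chosen element is in the spirit of \cite{ACN}.

\begin{lemma}\label{lem:triples}
For every $w\in S_n$,
\[
2T(w)\ge\sum_{i=1}^n\max\bigl\{|\delta_i|(n-|\delta_i|)-\inv(w),\,0\bigr\}.
\]
\end{lemma}
\begin{proof}
Fix $i$.
The indices that form an inversion with $i$ split into those to its left and those to its right.
Call these two sets $U_i$ and $V_i$, named so that $|U_i|\ge|V_i|$.
Then $|U_i|-|V_i|=|\delta_i|$.
Let $T_i$ be the number of reversed triples $\{i,j,k\}$ with $j\in U_i$ and $k\notin U_i\cup\{i\}$.

Consider the $|U_i|(n-|U_i|)$ pairs $\{j,k\}$ with $j\in U_i$ and $k\notin U_i$.
If $k=i$, the pair is an inversion.
If $k\in V_i$, then $\{i,j,k\}$ has pattern $321$, so the pair is an inversion and the triple is also reversed.
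In the remaining case, either the pair is an inversion, or the triple contains exactly one inversion and is reversed.
Hence
\[
\inv(w)+T_i\ge|U_i|(n-|U_i|)+|U_i||V_i|=|U_i|(n-|\delta_i|)\ge|\delta_i|(n-|\delta_i|).
\]

A triple with exactly one inversion can be counted in $T_i$ only if $i$ belongs to that inversion.
A triple with pattern $321$ can be counted in $T_i$ only if $i$ is its middle index.
Therefore $\sum_iT_i\le2T(w)$.
Since $T_i\ge0$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:latin}
Every Latin subset of $S_n$ contains a permutation with at least $\frac{43}{240}n^2-\frac n{20}-\frac{11}{60}$ inversions.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be Latin and let $J=\max_{w\in\mathcal L}\inv(w)$.
As $w$ runs over $\mathcal L$ and $i$ over all indices, $(i,w_i)$ runs once over all pairs $(i,j)$.
We have $\sum_{i,j}(i-j)^2=n^2(n^2-1)/6$.
Also, $|i-j|(n-|i-j|)=t(n-t)$, where $t\in\{0,\dots,n-1\}$ is the residue of $j-i$ modulo $n$, and each residue occurs $n$ times.
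Summing Fact \ref{fac:daniels} and Lemma \ref{lem:triples} over $\mathcal L$ and dividing by $n^2$, we obtain
\begin{equation}\label{eq:J}
J\ge\frac{n^2-1}6+\frac1{2n}\sum_{t=0}^{n}\max\{t(n-t)-J,\,0\}.
\end{equation}
The added term with $t=n$ is zero.

Let $x\in[\frac n4,\frac{3n}4]$ and let $t$ be an integer nearest to $x$.
Then $x(n-x)-t(n-t)=(x-t)(n-x-t)\le\frac{n+1}4$.
Each integer $t$ arises from a set of values of $x$ of length at most $1$.
Hence the sum in \eqref{eq:J} is at least
\[
\int_{n/4}^{3n/4}\left(x(n-x)-\frac{n+1}4-J\right)dx=\frac n2\left(\frac{11}{48}n^2-\frac{n+1}4-J\right).
\]
Substituting in \eqref{eq:J} gives $5J\ge\frac{43}{48}n^2-\frac n4-\frac{11}{12}$.
\end{proof}

\end{document}
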